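# Long-time dynamics of disordered models with infinite projected entangled pair operators

Claude

*Autonomous unpublished manuscript*

## Abstract

**Infinite tensor networks can follow the disorder-averaged dynamics of two-dimensional spin systems, but existing simulations reach short times and carry no error bound. We consider the square lattice Heisenberg model in a strong continuous random field of strength $h$, at times up to $\exp(c\log^2h)$. We prove that (i) the averaged state after a Néel quench is approximated to any local accuracy $\varepsilon$ by an exactly contractible iPEPO with bond dimension polynomial in $1/\varepsilon$, and (ii) local observables can be computed classically in time polynomial in $t$ and $1/\varepsilon$. For $q$-valued disorder with large $q$, we reach times $h^{c\log q}$ and also construct a purified iPEPS. At times up to order $h$, (ii) extends to the Heisenberg model with at least 37 field values and to the XY model with a bi-valued field.**

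## 1 Introduction

Infinite projected entangled pair states (iPEPS) [1] describe two-dimensional quantum systems directly in the thermodynamic limit. Quenches in disordered systems pose two problems for this ansatz: the disorder breaks translational invariance, and the bond dimension generically grows exponentially in time.

Hubig and Cirac [2] addressed the first problem by storing a bi-valued random field in ancilla spins [3]. They evolved the Heisenberg model to times $t\le2$ and observed a slowdown at strong disorder. Multi-valued disorder, the stability of the update and the Trotter error at large fields were left open. Later simulations used larger ancillas [4] and larger bond dimensions [5], while numerical linked-cluster expansions provide another route to the thermodynamic limit [6–9]. The accuracy of these calculations is assessed empirically. In one dimension, truncating the ancillas can also produce artificial relaxation [10].

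Rigorous simulation results mostly disregard the disorder. Local observables can be computed in time polynomial in $1/\varepsilon$ at fixed $t$ [11], and in two dimensions McDonough, Yin, Lucas and Zhang [12] obtain the cost

$$\exp\big[\mathcal O\big((1+t)(t+\log\tfrac1\varepsilon)\big)\big].\tag{1}$$

General bounds on bond dimensions also grow at least exponentially in $t$ [13,14]. Strong disorder, on the other hand, provably slows the dynamics [15,16]. Closest to our setting, McDonough, Lemm and Lucas [16] establish a prethermal localised regime in any dimension and note that it makes simulation easier. However, simulating the whole interior of a light cone of radius $\log(1/\varepsilon)$ still costs $\exp[\mathcal O(\log^2(1/\varepsilon))]$ in two dimensions.

In this paper we expand the *averaged density operator* in clusters of blocks, and prove that the expansion converges exponentially in the cluster volume. For a field with probability density at most $1/h$, this gives an infinite projected entangled pair operator (iPEPO) with bond dimension

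$$D\le(C_A/\varepsilon)^{\kappa},\qquad \kappa=\mathcal O\Big(\frac{(1+\log t/\log h)^2}{\log h}\Big),\qquad 1\le t\le e^{(\log h)^2/100}.$$

Here $h$ is large, $\varepsilon$ is the error on a region $A$, and $C_A$ is at most twice the number of sites in $A$. At times polynomial in $h$, the exponent $\kappa$ tends to zero as $h$ grows. The construction uses no Trotter decomposition, variational update or approximate environment. To our knowledge, neither this representation nor the accompanying polynomial-time algorithm was previously available at such times.

Several ingredients are borrowed: Schrieffer–Wolff expansions [15–17], the use of boxes to obtain decay in the volume [12], and the truncation and encoding of cluster expansions as tensor networks [18–20]. The new step is a cancellation estimate, Proposition 4, which holds at long times and in the presence of resonances.

Section 2 sets up the expansion, and Section 3 specifies the disorder and estimates its resonances. Section 4 proves convergence. Section 5 derives the tensor networks and the algorithm, and Section 6 concludes.

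## 2 Averaging via linked clusters

We study spins $1/2$ on the square lattice with

$$H=\sum_{\langle i,j\rangle}v_{ij}+\sum_i\omega_is_i^z,\qquad v_{ij}=s_i^xs_j^x+s_i^ys_j^y+J_zs_i^zs_j^z,\qquad |J_z|\le1 .$$

The fields $\omega_i$ are independent and identically distributed, and $\mathbb E$ denotes their average. Ref. [2] treats $J_z=1$ and $\omega_i=\pm h/2$. Logarithms are natural.

Tile the lattice with $R\times R$ *blocks*, with $R$ even. We identify a set $S$ of blocks with its sites, but $|S|$ always counts blocks. Blocks are adjacent if they share an edge, and a *polymer* is a finite connected set of blocks. We write $S^+$ for $S$ together with all adjacent blocks.

A connected set of $k$ vertices of the square lattice is traced out by a walk of $2(k-1)$ steps. Hence at most $16^{k-1}$ such sets contain a given vertex. Given a region $A$ of $a\ge1$ blocks, call $S$ *anchored* if each of its connected components contains a block of $A$. Assigning each component to one such block gives

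$$\sum_{S\text{ anchored}}32^{-|S|}\le\Big(1+\sum_{k\ge1}16^{k-1}32^{-k}\Big)^a\le2^a.\tag{2}$$

Fix a finite set $\Lambda$ of blocks. For $S\subseteq\Lambda$, let

$$H(S)=H_0+\sum_{\langle i,j\rangle\subset S}v_{ij},\qquad H_0=\sum_{i\in\Lambda}\omega_is^z_i,\qquad U(S)=e^{-\mathrm itH(S)}.$$

For an operator $C$, define

$$C[S]=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,U(S')\,C\,U(S')^\dagger .\tag{3}$$

Möbius inversion gives $U(\Lambda)CU(\Lambda)^\dagger=\sum_{S\subseteq\Lambda}C[S]$.

Let $\rho^0$ be the projector on the Néel state. It commutes with $H_0$, so $\rho^0[S]=W_\omega(S)\otimes\rho^0_{\Lambda\setminus S}$. The Hermitian operator $W_\omega(S)$ acts on $S$ and depends only on the fields in $S$. With $W(S)=\mathbb E\,W_\omega(S)$, the averaged state at time $t$ is

$$\bar\rho_\Lambda=\sum_{S\subseteq\Lambda}W(S)\otimes\rho^0_{\Lambda\setminus S}.\tag{4}$$

These weights have three properties.

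- $W_\omega(S)$ is the tensor product of the weights of the components of $S$, since no bond of $H(S')$ joins different components. By independence, the same holds for $W(S)$.
- $\operatorname{Tr}W_\omega(S)=0$ for $S\neq\emptyset$, since the signs in (3) sum to zero.
- $W$ is covariant under block translations, since $R$ is even.

We define $\rho^{(m)}_\Lambda$ by keeping in (4) only those $S$ whose components have at most $m$ blocks.

For an observable $O$ supported in $A$, we define $O[S]$ by (3) with $t$ replaced by $-t$. If a component of $S$ misses $A$, switching its blocks on or off does not affect the evolution of $O$. Thus $O[S]=0$ unless $S$ is anchored.

## 3 The Heisenberg model with multi-valued disorder

We treat two regimes. Each specifies an energy $\Delta$, the block size $R$, an expansion order $n\le R$ and a weight $w\ge6000$. We then put

$$\delta=6/w,\qquad \theta=100\,\delta\le\tfrac1{10},\qquad x=\Delta/(240n).$$

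Below, $g_0$, $\Delta_0$ and $c_0$ are positive absolute constants.

**Regime I.** Suppose that $\mathbb P(|\omega_i-y|<\Delta)\le p$ for all real $y$, and that $g=\min(\Delta,1/p)\ge g_0$. Let $r$ be the smallest positive integer with $|t|\le\Delta^r$. We require

$$R=n=2r+2\le\tfrac1{10}\log g,$$

which defines the time window. We set $w=g^{1/100}$. For large $g_0$, this gives $\theta\le g^{-1/200}$.

There are two main examples.

- If the field has density at most $1/h$, take $\Delta=1/p=\sqrt{h/2}$. For large $h$, the window contains all $|t|\le\exp[(\log h)^2/100]$.
- If the field takes $q\ge g_0$ equally likely, equally spaced values spanning a range $h\ge4q^2$, take $\Delta=h/(2q)$ and $p=1/q$. Then $g=q$, and the window contains all $|t|\le h^{(\log q)/50}$.

**Regime II.** The field takes finitely many values, any two of which differ by at least $\Delta\ge\Delta_0$. Each has probability at most $p$, where $p=1/2$ if $J_z=0$ and $p=1/37$ otherwise. The window is $|t|\le c_0\Delta$. We set $n=2$ and $w=6000$, and take for $R$ the absolute constant provided by Lemma 1.

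In both regimes we have

$$60R^2w^{48}\le x,\qquad 60R^2w^{48}|t|\le x^{n-1}.\tag{5}$$

In regime II, this fixes $\Delta_0$ and $c_0$. In regime I with large $g_0$, it follows from $w^{48}\le\Delta^{0.48}$, $60R^2\le\Delta^{1/4}$, $x\ge\Delta^{3/4}$ and $|t|\le\Delta^r\le x^{n-2}$.

Next we mark the blocks near which perturbation theory can fail. The *halo* $\beta^*$ of a block $\beta$ is the $3\times3$ array of blocks centred on it.

In regime I, a connected set $X$ of at most $R$ sites is *resonant* if $|\sum_{i\in X}u_i\omega_i|<\Delta$ for some nonzero $u\in\{0,\pm1\}^X$. A block is *bad* if a resonant set meets its halo.

In regime II, a bond is *open* if its two fields are equal, and a site is *active* if it belongs to an open bond. A self-avoiding path is *resonant* if all its bonds are open (for $J_z=0$), or if all its sites are active (for $J_z\ne0$). A block is *bad* if a resonant path starts within graph distance $1$ of it and reaches distance $R-1$.

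All other blocks are *good*. For $J_z=0$, the regime II definition formalises the percolation picture of Ref. [2]. For $J_z\ne0$ it must be modified, because the Ising term couples neighbouring equal-field clusters even at infinite disorder.

**Lemma 1.** *In regime I, and in regime II with $R$ a sufficiently large absolute constant, the number $b(S)$ of bad blocks in $S$ satisfies $\mathbb E\,w^{2b(S)}\le2^{|S|/25}$.*

*Proof.* We first show that $\mathbb P(\beta\text{ bad})\le w^{-50}$.

In regime I, fix $X$ and $u$, and condition on all fields except one with $u_i\ne0$. The resonance then has probability at most $p$. A union bound gives

$$\mathbb P(\beta\text{ bad})\le9R^2\sum_{k\le R}16^{k-1}3^kp\le R^248^Rp\le e^{5R}p\le g^{-1/2}=w^{-50}.$$

In regime II with $J_z=0$, condition on the field at the start of the path. The sites carrying the same value are dominated by site percolation of density $1/2$. The critical density on the square lattice exceeds $1/2$ [21]. Below it, the probability of a connection to distance $L$ decays exponentially in $L$ [22].

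In regime II with $J_z\neq0$, suppose that a given path of $L$ sites is resonant. Repeatedly take its first site not touched by a previously chosen bond, and choose an open bond at that site. This can be done $\lceil L/2\rceil$ times, with at most four choices each time. Each chosen bond contains a new site, so it is open with conditional probability at most $p$. The path is therefore resonant with probability at most $(4p)^{L/2}$. At most $4\cdot3^{L-2}$ paths of $L$ sites start at a given site, and $3\sqrt{4/37}<1$, so the decay is again exponential.

There are at most $(R+2)^2$ starting sites. Hence a large constant $R$ gives the required bound in both cases.

In either regime, whether $\beta$ is bad depends only on the $5\times5$ array of blocks around it. Split $S$ into 25 classes according to the block coordinates modulo 5. Within a class the events are independent, and each block contributes a factor at most $1+w^{50}w^{-50}=2$ to the expectation of $w^{50b}$. Hölder's inequality over the 25 classes completes the proof. ∎

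## 4 Real-time evolution in a rotated frame

We now fix the fields and a finite set $S$, and rotate away the non-resonant terms up to order $n-1$. This rotation is needed only in the proof. The weights $W(S)$ themselves are defined by the exact evolution of small clusters.

A *string* is a tensor product of single-site operators from $\{1,\sigma^z,\sigma^+,\sigma^-\}$. Let $|C|$ be the sum of the moduli of the coefficients of $C$ in this basis. This norm dominates the operator norm. It is submultiplicative, because a product of two single-site basis elements has norm at most one. Also $|v_{ij}|\le5/4$.

Every string $P$ obeys $[H_0,P]=\nu(P)P$. Its frequency $\nu(P)$ is the sum of the fields at its $\sigma^+$ factors minus the sum at its $\sigma^-$ factors.

Attach a real variable $\lambda_{ij}$ to each bond in $S$, and put $V=\sum\lambda_{ij}v_{ij}$. A *cluster* $\Gamma$ of degree $k$ is a connected multiset of $k$ such bonds, so it has at most $k+1$ sites. An *interaction of degree $k$* is a sum $F=\sum_\Gamma\lambda^\Gamma F_\Gamma$ over these clusters. Here $\lambda^\Gamma$ is the corresponding monomial and $F_\Gamma$ acts on the sites of $\Gamma$. Define

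$$|||F|||=\max_i\sum_{\Gamma\ni i}|F_\Gamma| .$$

Then $|||V|||\le5$. Only overlapping clusters contribute to a commutator, so interactions of degrees $k$ and $l$ satisfy

$$|||[F,F']|||\le2(k+l+2)\,|||F|||\,|||F'|||\le4(k+l)\,|||F|||\,|||F'|||.\tag{6}$$

**Lemma 2.** *There are Hermitian interactions $F_k$ of degree $k\ge1$, with $F_1=V$, and anti-Hermitian interactions $T_k$ of degree $k<n$, with the following properties. Let $T=\sum_{k<n}T_k$, and let $Z_k$ be the part of $F_k$ consisting of strings with $|\nu|<\Delta$. For all $\lambda_{ij}\in\{0,1\}$,*

$$e^{T}(H_0+V)e^{-T}=K+Q,\qquad K=H_0+\sum_{k<n}Z_k,\qquad Q=\sum_{k\ge n}F_k .$$

*Moreover, $K$ is Hermitian and*

$$\sum_{k\ge1}|||F_k|||\,x^k\le15x,\qquad |||T_k|||\le|||F_k|||/\Delta.\tag{7}$$

*Proof.* We proceed by degree. Given $F_k$ with $k<n$, put $M_k=F_k-Z_k$. Obtain $T_k$ from $M_k$ by dividing the coefficient of each string by its frequency. Then $[T_k,H_0]=-M_k$, and the second bound in (7) holds. Since $\nu(P^\dagger)=-\nu(P)$, the interaction $Z_k$ is Hermitian and $T_k$ is anti-Hermitian.

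With $M=\sum_{k<n}M_k$, define $F_k$ as the degree-$k$ part of

$$\sum_{j\ge0}\frac{\operatorname{ad}_T^jV}{j!}-\sum_{j\ge2}\frac{\operatorname{ad}_T^{j-1}M}{j!}.\tag{8}$$

It is Hermitian and involves only $T_l$ and $M_l$ with $l<k$. The commutator series for $e^T(H_0+V)e^{-T}$ equals $H_0-M$ plus (8), which is the asserted decomposition.

All components of $T$, $M$ and $V$ have degree at most $n$. By (6), $j$ nested commutators therefore cost a factor at most $\prod_{i=1}^j4(i+1)n=(4n)^j(j+1)!$.

Suppose that $\sum_{k<\ell}|||F_k|||x^k\le15x$. Then $4n\sum_{k<\ell}|||T_k|||x^k\le60nx/\Delta=1/4$, and (8) gives

$$\sum_{k\le\ell}|||F_k|||x^k\le5x\sum_{j\ge0}(j+1)4^{-j}+15x\sum_{j\ge2}4^{-(j-1)}=\Big(\frac{80}9+5\Big)x\le15x .$$

Induction on $\ell$ proves (7). Since $x\ge1$, the series converge absolutely for $\lambda_{ij}\in\{0,1\}$, which justifies regrouping them by degree. ∎

For $S'\subseteq S$, set $\lambda_{ij}=1$ on the bonds inside $S'$ and $\lambda_{ij}=0$ elsewhere. This defines $T(S')$, $K(S')$ and $Q(S')$. The coefficients $T_\Gamma$, $Z_\Gamma$ and $F_\Gamma$ do not depend on $S'$. A cluster is simply present if it lies in $S'$ and absent otherwise.

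**Lemma 3.** *Let $\beta\in S$ be good, and let $S'\subseteq S\setminus\{\beta\}$. Then*

$$K(S')=K_{\rm out}+K_1,\qquad K(S'\cup\{\beta\})=K_{\rm out}+K_2,$$

*where all terms are Hermitian, and $K_1,K_2$ are supported in $\beta^*$ and commute with $K_{\rm out}$. In regime I, $K_1$ and $K_2$ are diagonal in the $s^z$ basis.*

*Proof.* In regime I, take $K_1=0$ and $K_{\rm out}=K(S')$. The operator $K_2$ is a sum of terms $Z_\Gamma$ that meet $\beta$ and have at most $R$ sites, so it is supported in $\beta^*$.

Any cluster of degree less than $n$ that meets $\beta^*$ has a non-resonant set of sites. Its term $Z_\Gamma$ therefore contains no $\sigma^\pm$. Thus $K_2$ is diagonal, and $K_{\rm out}$ commutes with every $\sigma_i^z$ in $\beta^*$. In particular, $K_{\rm out}$ commutes with $K_2$.

In regime II, $K(S')$ consists of the fields, the Ising terms in $S'$, and the spin-flip terms on open bonds in $S'$. Let $I$ consist of $\beta$ and all sites on resonant paths that start within distance $1$ of $\beta$. Since $\beta$ is good, $I$ and its neighbours lie in $\beta^*$. Let $K_1$ and $K_2$ collect the terms involving a site of $I$. The remaining terms are the same in both Hamiltonians and form $K_{\rm out}$.

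If $J_z=0$, no open bond leaves $I$, so the supports are disjoint. If $J_z\ne0$, every site outside $I$ and adjacent to it is inactive. These are the only sites on which $K_{1,2}$ and $K_{\rm out}$ can both act, and all terms are diagonal there. ∎

### 4.1 Convergence in the cluster volume

**Proposition 4.** *In both regimes, an observable $O$ with $\|O\|\le1$ supported in $a$ blocks satisfies*

$$\big(\mathbb E\|O[S]\|^2\big)^{1/2}\le w^{9a}\delta^{|S|}.\tag{9}$$

*In regime I, we also have*

$$\|W(S)\|_1\le\big(\mathbb E\|W_\omega(S)\|_1^2\big)^{1/2}\le\delta^{|S|}.\tag{10}$$

*Proof.* Let $C=O$ with the operator norm, or $C=\rho^0$ with the trace norm. In the latter case put $A=\emptyset$ and $a=0$. The sign of $t$ plays no role. By Lemma 2,

$$U(S')=e^{-T(S')}\,e^{-\mathrm it[K(S')+Q(S')]}\,e^{T(S')} .$$

Expand the outer factors in Taylor series and the middle factor in its Dyson series in $Q$. This writes $U(S')$ as an absolutely convergent sum and integral of *words*.

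A word is specified by a list of insertions and times that does not depend on $S'$. Each insertion is some $T_\Gamma$, or some $F_\Gamma$ of degree at least $n$. The value $L(S')$ of the word is the product of these insertions and of unitaries $e^{-\mathrm i\tau K(S')}$, whose times $\tau$ add up to $t$. It vanishes unless every inserted cluster lies in $S'$. Consequently, (3) is a sum over pairs of words of

$$\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}L(S')\,C\,L'(S')^\dagger.\tag{11}$$

*Cancellation.* Suppose that $S$ contains a good block $\beta$ whose halo meets neither $A$ nor any cluster inserted in $L$ or $L'$. Pair each $S'\not\ni\beta$ with $S'\cup\{\beta\}$. The inserted clusters lie in one of these sets exactly when they lie in the other.

By Lemma 3, $K_1$ and $K_2$ commute with $K_{\rm out}$ and with every insertion. Moving them to the right gives

$$L(S')=L_{\rm out}e^{-\mathrm itK_1},\qquad L(S'\cup\{\beta\})=L_{\rm out}e^{-\mathrm itK_2},$$

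and likewise for $L'$. They also commute with $C$. For $O$ this holds because the supports are disjoint, and for $\rho^0$ in regime I because all three operators are diagonal. Both members of the pair thus give $L_{\rm out}CL_{\rm out}'^{\dagger}$, with opposite signs. Hence (11) vanishes.

*Counting.* Let $c(\Gamma)$ be the number of blocks whose halo meets $\Gamma$. At most $9a$ halos meet $A$. A pair of words can therefore contribute only if

$$\sum_{\text{insertions}}c(\Gamma)\ge|S|-b(S)-9a.\tag{12}$$

A connected piece with at most $R$ bonds meets at most $2\times2$ blocks, and hence at most 16 halos. Thus $c(\Gamma)\le16$ for degree $k<n$. A cluster of degree $k\ge n$ is traced out by a walk of at most $2k$ steps, so

$$c(\Gamma)\le16\lceil2k/R\rceil\le48k/n.$$

*Summation.* The norm of (11) is at most $2^{|S|}$ times the product of the norms of the insertions and the moduli of the series coefficients. For pairs obeying (12), we may multiply this bound by $w^{\sum c(\Gamma)-|S|+b(S)+9a}\ge1$. We then sum over all pairs without restriction.

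There are four Taylor series and two Dyson series, and $S$ has $R^2|S|$ sites. We obtain

$$\|C[S]\|\le2^{|S|}w^{b(S)+9a-|S|}\exp\Big[R^2|S|\Big(4w^{16}\sum_{k<n}|||T_k|||+2|t|\sum_{k\ge n}w^{48k/n}|||F_k|||\Big)\Big].$$

By (7) and $w^{48}\le x$, the two sums are at most $15/\Delta$ and $15w^{48}x^{1-n}$, respectively. By (5), the exponent is then at most $|S|$. Therefore

$$\|C[S]\|\le(2e/w)^{|S|}w^{b(S)+9a}.$$

Lemma 1 and the inequality $2e\cdot2^{1/50}<6$ give (9) and (10). ∎

## 5 Disorder-averaged dynamics

### 5.1 An exactly contractible iPEPO

**Theorem 5.** *In regime I, for every $m\ge0$, the operators $\rho^{(m)}_\Lambda$ are generated by one iPEPO with an $R\times R$ unit cell and bond dimension $D\le4^{mR^2}$. They are Hermitian and have unit trace. On every region $A\subseteq\Lambda$ of $a$ blocks,*

$$\big\|\operatorname{Tr}_{\Lambda\setminus A}\big(\rho^{(m)}_\Lambda-\bar\rho_\Lambda\big)\big\|_1\le\exp(a\theta^{m+1})-1.\tag{13}$$

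*This bound persists in the thermodynamic limit. In particular, any error $\varepsilon\in(0,1]$ is achieved with*

$$D\le(2a/\varepsilon)^{\kappa},\qquad\kappa=280R^2/\log g.\tag{14}$$

*The reduced operator of the infinite network on $A$ is given exactly by a sum of at most $16^{ma}$ terms.*

*Proof.* *Encoding.* We adapt the cluster encoding of Refs. [19,20]. Label each site either by $\emptyset$ or by a polymer of at most $m$ blocks containing it. Neighbouring sites are compatible if their labels agree, or if one has label $\emptyset$ and lies outside the polymer labelling the other.

A polymer label then propagates to all sites of that polymer, and different polymers cannot be adjacent. Compatible labellings therefore correspond bijectively to the sets $S$ retained in $\rho^{(m)}_\Lambda$.

The first part of each bond index stores the compatible pair of labels, relative to the position of the bond. It takes at most $1+2\sum_{k\le m}16^{k-1}\le16^m$ values.

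For each polymer shape $\gamma$, fix a spanning tree of its sites. Successive Schmidt decompositions write $W(\gamma)$ exactly as a tensor network on this tree. There are at most $mR^2$ sites of local dimension 4, so the ranks are at most $2^{mR^2}$. These tree indices form the second part of the bond index.

A site tensor requires its four bonds to agree on its label. It then returns the local Néel projector for the label $\emptyset$, or the appropriate tree tensor of $W(\gamma)$ for the label $\gamma$. Labels outside $\Lambda$ are fixed to $\emptyset$. The tensors are $R$-periodic, and $D\le16^m2^{mR^2}\le4^{mR^2}$.

*Contraction.* The weights are traceless. Hence the total trace is one, and only anchored sets survive the partial trace:

$$\operatorname{Tr}_{\Lambda\setminus A}\rho^{(m)}_\Lambda=\sum_{\substack{S\subseteq\Lambda\text{ anchored}\\ \text{components of size}\,\le m}}\operatorname{Tr}_{S\setminus A}W(S)\otimes\rho^0_{A\setminus S}.\tag{15}$$

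This sum has at most $16^{ma}$ terms and is independent of $\Lambda$ once $\Lambda$ is large. Without the size restriction, it gives the reduced state of $\bar\rho_\Lambda$. That series converges absolutely on the infinite lattice by (2) and (10).

*Error.* We use inclusion–exclusion over the components with more than $m$ blocks, as in Ref. [18]. Let $\mathcal F$ run over families of disjoint, mutually non-adjacent polymers of this size in $\Lambda$, and let $X$ be the union of the family. Summing over the remaining components with (4) gives

$$\rho^{(m)}_\Lambda=\sum_{\mathcal F}(-1)^{\#\mathcal F}\bigotimes_{\gamma\in\mathcal F}W(\gamma)\otimes\rho^0_{\Lambda\cap X^+\setminus X}\otimes\bar\rho_{\Lambda\setminus X^+}.$$

The empty family contributes $\bar\rho_\Lambda$. The partial trace annihilates every family with a member disjoint from $A$. The last two factors are states, so the error is at most

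$$\prod_{\gamma\cap A\ne\emptyset,\ |\gamma|>m}\big(1+\|W(\gamma)\|_1\big)-1\le\exp\Big(a\sum_{k>m}16^{k-1}\delta^k\Big)-1 .$$

This implies (13). Finally, choose the smallest $m$ with $a\theta^{m+1}\le\varepsilon/2$. Then $m\le200\log(2a/\varepsilon)/\log g$, which gives (14). ∎

Taking $A=\Lambda$ gives a global trace-norm approximation with $D$ polynomial in the system size and $1/\varepsilon$.

For continuous disorder, $R=\mathcal O(1+\log t/\log h)$, which yields the exponent stated in the introduction. For $t\le h^s$ with fixed $s$, the block size stays bounded. Any prescribed error $h^{-k}$ on a fixed region is then achieved with a bond dimension *independent of both $h$ and $t$*.

### 5.2 A purified iPEPS for discrete disorder

The iPEPO above need not be positive. For discrete disorder, we can restore positivity by combining the ancillas of Refs. [2,3] with one further qubit per site.

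Suppose that the field takes $q$ values, and let $\mu(\omega)$ be the probability of a configuration. Define $\rho^{(m)}_{\Lambda,\omega}$ like $\rho^{(m)}_\Lambda$, but with $W_\omega$ in place of $W$. Let

$$|\Psi^{(m)}_\Lambda\rangle=\sum_\omega\sqrt{\mu(\omega)}\;|\omega\rangle\otimes|\rho^{(m)}_{\Lambda,\omega}\rangle\!\rangle .$$

Here $|C\rangle\!\rangle=\sum_{s,s'}C_{ss'}|s\rangle|s'\rangle$, and the first index belongs to the physical spins.

**Theorem 6.** *In regime I with $q$-valued disorder, these vectors are generated by one iPEPS with an $R\times R$ unit cell, ancilla dimension $2q$ and $D\le(16q)^{mR^2/2}$. After normalisation, their physical reduced state on $A$ differs from that of $\bar\rho_\Lambda$ by at most $4^{a+2}\theta^{m+1}$ in trace norm, uniformly in $\Lambda$. When $g=q$, error $\varepsilon$ is therefore achieved with $D\le(4^{a+2}/\varepsilon)^{200R^2}$.*

*Proof.* The weight $W_\omega(\gamma)$ depends only on the fields in $\gamma$, and $\mu$ is a product measure. The encoding of Theorem 5 therefore applies with local dimension $4q$. It gives $D\le16^m(4q)^{mR^2/2}\le(16q)^{mR^2/2}$.

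The unnormalised physical state is

$$\mathbb E\big(\rho^{(m)}_{\Lambda,\omega}\big)^2=\sum_{X\subseteq\Lambda}G(X)\otimes\rho^0_{\Lambda\setminus X},$$

where

$$G(X)=\sum_{S_1\cup S_2=X}\mathbb E\big[(W_\omega(S_1)\otimes\rho^0_{X\setminus S_1})(W_\omega(S_2)\otimes\rho^0_{X\setminus S_2})\big]$$

and the components of $S_1$ and $S_2$ have at most $m$ blocks.

By independence, $G$ factorises over components. By (10) and the Cauchy–Schwarz inequality, $\|G(X)\|_1\le(2\delta+\delta^2)^{|X|}\le(3\delta)^{|X|}$.

On a system of at most $m$ blocks nothing is truncated, so $\rho^{(m)}_{\Lambda,\omega}$ is a pure state and equals its square. Möbius inversion then gives $G(X)=W(X)$ for $|X|\le m$. In particular, $\operatorname{Tr}G(\gamma)=0$ for polymers with $|\gamma|\le m$.

Put $\mathcal N(\Lambda)=\sum_{X\subseteq\Lambda}\operatorname{Tr}G(X)$ and $\eta=\theta^{m+1}$. We show by the usual induction for polymer gases [23] that

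$$\mathcal N(\Lambda)>0,\qquad |\mathcal N(\Lambda)/\mathcal N(\Lambda\setminus\beta)-1|\le\eta\quad(\beta\in\Lambda).\tag{16}$$

We start from $\mathcal N(\emptyset)=1$. Separating the component containing $\beta$ gives

$$\mathcal N(\Lambda)-\mathcal N(\Lambda\setminus\beta)=\sum_{\beta\in\gamma\subseteq\Lambda}\operatorname{Tr}G(\gamma)\,\mathcal N(\Lambda\setminus\gamma^+).$$

Since $|\gamma^+|\le5|\gamma|$, the induction hypothesis gives

$$\mathcal N(\Lambda\setminus\gamma^+)/\mathcal N(\Lambda\setminus\beta)\le(1-\eta)^{-5|\gamma|}\le2^{|\gamma|}.$$

The relative change is therefore at most $\sum_{k>m}16^{k-1}(6\delta)^k\le\eta$, which proves (16).

The normalised reduced state on $A$ is

$$\sum_{X\subseteq\Lambda\text{ anchored}}\frac{\mathcal N(\Lambda\setminus(X^+\cup A))}{\mathcal N(\Lambda)}\;\operatorname{Tr}_{X\setminus A}G(X)\otimes\rho^0_{A\setminus X}.$$

By (16) and convexity, each ratio differs from one by at most

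$$(1-\eta)^{-5(|X|+a)}-1\le(1+10\eta)^{|X|+a}-1\le10\eta\,2^{|X|+a}.$$

By (2), replacing all ratios by one costs at most $10\cdot4^a\eta$. Replacing $G$ by $W$ then costs at most $2^{a+1}\sum_{k>m}(96\delta)^k\le2^{a+2}\eta$. The result is the reduced state of $\bar\rho_\Lambda$, and the total error is below $4^{a+2}\eta$.

For the last claim, choose the smallest admissible $m$ and use $\theta\le q^{-1/200}$ and $16q\le q^2$. ∎

### 5.3 Local observables in polynomial time

The next result allows any initial product state that does not depend on the disorder. We count arithmetic operations, and assume that $|\omega_i|\le h$ and that fields can be sampled at unit cost.

**Theorem 7.** *Let $\|O\|\le1$, with $O$ supported in $a$ blocks. In either regime, the disorder average of $\langle O(t)\rangle$ in the thermodynamic limit can be computed to error $\varepsilon\in(0,1/2]$, with probability at least $2/3$. Up to a factor logarithmic in $2+h|t|/\varepsilon$, the cost is*

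$$(2+|t|)^{\mathcal O(a)}\,\varepsilon^{-2-\mathcal O(\kappa)}\quad\text{in regime I},\qquad e^{\mathcal O(a)}\,\varepsilon^{-\mathcal O(1)}\quad\text{in regime II}.$$

*All implied constants are absolute.*

*Proof.* For the initial state $\rho$, put

$$Y_\omega=\sum_{S\text{ anchored},\ |S|\le m}\operatorname{Tr}\big(\rho\,O[S]\big).$$

By (2) and (9), the untruncated series converges in mean square. Its sum is the thermodynamic limit of $\langle O(t)\rangle_\omega$. Since $w\le\theta^{-4}$, its root-mean-square distance from $Y_\omega$ is at most

$$2^aw^{9a}\sum_{k>m}(32\delta)^k\le\theta^{m-37a}.$$

Choose the smallest $m$ for which this is at most $\varepsilon/4$, so that

$$m\le37a+1+\log(4/\varepsilon)/\log(1/\theta).$$

Then $\mathbb EY_\omega^2\le(5/4)^2$. By Chebyshev's inequality, $\mathcal O(\varepsilon^{-2})$ samples estimate $\mathbb EY_\omega$ to within $\varepsilon/2$ with probability at least $2/3$.

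Each sample involves at most $2^{a+1}32^m$ sets $S$, with at most $2^m$ subsets each. Each subset requires a matrix exponential on at most $(m+a)R^2$ spins. Using scaling and squaring, we evaluate $Y_\omega$ to within $\varepsilon/4$ in $e^{\mathcal O((m+a)R^2)}$ operations, up to the stated logarithm.

In regime II, $R$ and $\theta$ are constants. In regime I, $R^2/\log(1/\theta)\le\kappa$. Furthermore, $r-1\le\log(2+|t|)/\log\Delta$ and $r-1\le(\log\Delta)/20$. Multiplying these inequalities gives $R^2\le32+\log(2+|t|)$, and the stated costs follow. ∎

For continuous disorder at $t=h^s$, the exponent of $1/\varepsilon$ thus drops from $\mathcal O(h^s)$ in (1) to $2+\mathcal O((1+s)^2/\log h)$. The prefactor becomes polynomial in $t$. In regime II at $t=c_0\Delta$, the exponent drops from $\mathcal O(\Delta)$ to a constant. This regime includes the XY model with the bi-valued field of Ref. [2].

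## 6 Conclusion

At strong disorder, the averaged state after a Néel quench is a dilute gas of traceless polymers. This gives an iPEPO with a rigorous error bound, polynomial bond dimension and exact contraction, up to times $\exp(c\log^2h)$ for continuous disorder. For many-valued disorder there is also a purified iPEPS, valid up to times $h^{c\log q}$. On both windows, local observables can be computed in polynomial time.

The results are asymptotic. The thresholds $g_0$ and $\Delta_0$ produced by the proof are far larger than the parameters used in numerical work, and we make no quantitative claim at those parameters. The Heisenberg model with exactly two field values is not covered, since its active sites are too dense for Lemma 1. In regime II we obtain the algorithm but no tensor network, and for continuous disorder we have not constructed a positive network of polynomial bond dimension. Closing these gaps and sharpening the constants are natural next steps.
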